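\documentclass[a4paper,10pt]{scrartcl}

\usepackage[left=3.5cm, right=3.5cm, top=2.3cm, bottom=2.1cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{lmodern}

\begin{document}
\parskip2.5explus1exminus1ex
\parindent0mm

\begin{center}
\textbf{\LARGE A diagonal argument for\\[1mm] cut covers of acyclic digraphs}\\
\vspace*{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The arcs that leave a given vertex set of a digraph form a \textit{cut}. By an observation of Alon, Bollobás, Gyárfás, Lehel and Scott (2007), $k$ cuts suffice to cover an acyclic digraph whose indegrees are all smaller than $\binom{k}{\lfloor k/2 \rfloor}$. Krone (2024) showed that this threshold is sharp.

We give a simpler proof of Krone's theorem, including all of its structural assertions. The vertices of our digraph are lists of subsets of $\{1,\dots,k\}$. A cover by $k$ cuts labels each list with such a subset, and we keep appending to a list its own label until this is no longer possible. The same idea yields triangle-free extremal examples.
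\end{abstract}

\hrulefill
\section*{Introduction}

Let $D=(V,A)$ be a finite digraph. The \textit{cut} of a set $U\subseteq V$ consists of the arcs from $U$ to $V\setminus U$. Sets $U_1,\dots,U_k\subseteq V$ form a $k$-\textit{cut cover} if every arc lies in one of their cuts. Choosing $U_1,\dots,U_k$ is the same as choosing the \textit{characteristic set} $C(v)=\{a : v\in U_a\}\subseteq\{1,\dots,k\}$ of every vertex $v$. An arc $uv$ lies in the cut of $U_a$ exactly if $a\in C(u)\setminus C(v)$. Hence, as in \cite{Maxcuts, Krone}, we regard a $k$-cut cover as a labeling $C$ with
\begin{equation}
C(u)\not\subseteq C(v)\quad\text{for every arc } uv\in A. \tag{$*$}\label{cover}
\end{equation}

Write $M(k)=\binom{k}{\lfloor k/2 \rfloor}$. Alon, Bollobás, Gyárfás, Lehel and Scott \cite{Maxcuts} noted that an acyclic digraph has a $k$-cut cover if all its indegrees are smaller than $M(k)$. Indeed, one can go through the vertices in an acyclic order and give each a set of size $\lfloor k/2\rfloor$ that none of its in-neighbors has received.

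Krone \cite[Theorem 1.3]{Krone} proved that this fails once indegree $M(k)$ is allowed, and his proof is the only earlier one that we know of. He builds a digraph recursively, starting from a transitive tournament and exchanging one in-neighbor per layer, and verifies its structure by induction. Given a cover, he assigns to each vertex the family of all supersets of the labels of its in-neighbors. He then selects exchanges that make this family grow from layer to layer, until it is too large.

In Section \ref{indegree}, we prove the same theorem by a diagonal argument. The digraph is given by a single rule, from which its structure can be read off. The exchanges, the families of supersets and the estimate of their growth are no longer needed, since the cover itself spells out the vertex we are looking for. Section \ref{homomorphism} is a short supplement, in which the same idea reduces the indegrees of an arbitrary acyclic digraph without a $k$-cut cover.

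From \cite{Krone}, we keep the observation that only the inclusion-minimal labels in an in-neighborhood matter. The recursion that extends a sequence by its own label is classical. It underlies Zermelo's proof of the well-ordering theorem (see \cite{Kanamori}) and Kurepa's theorem that the tree of well-ordered chains of a poset has no strictly increasing map into that poset \cite{Kurepa}. Graphs built on a tree of possible histories also appear as the game graphs of Krawczyk and Walczak \cite{game}.

The only result used in the two proofs is Sperner's theorem \cite{Sperner}: a family of pairwise incomparable subsets of $\{1,\dots,k\}$ has at most $M(k)$ members.

\section{Cut covers of a digraph of lists} \label{indegree}

We prove Krone's theorem in its general form, with an arbitrary bound $d$ on the indegree. In \cite{Krone}, the maximum indegree is stated to be $d$. For $d>2^k$, this can only be read as an upper bound, because (ii) and (iii) below exclude indegrees greater than $2^k$.

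\textbf{Theorem 1.1\ -\ \boldmath Indegree $d$ forces $d+1$ incomparable sets \cite{Krone}}\\
For all $d,k\in\mathbb{N}$, some finite acyclic digraph $D$ satisfies the following.
\begin{enumerate}
\item[(i)] The maximum indegree is at most $d$, with equality if $d\leq 2^k$. \vspace*{-2mm}
\item[(ii)] Each vertex forms a transitive tournament with its in-neighbors. \vspace*{-2mm}
\item[(iii)] There is a homomorphism from $D$ to the transitive tournament of order $2^k+1$. \vspace*{-2mm}
\item[(iv)] In every $k$-cut cover of $D$, some vertex of indegree $d$ and its in-neighbors have $d+1$ pairwise incomparable characteristic sets.
\end{enumerate}
For $d\geq M(k)$, it follows from (iv) and Sperner's theorem that $D$ has no $k$-cut cover.

\textbf{Proof. \ } A \textit{list} is a possibly empty sequence $v=(B_1,\dots,B_m)$ of distinct subsets of $\{1,\dots,k\}$. An entry is \textit{minimal} if it contains no other entry. Write $v_j=(B_1,\dots,B_{j-1})$ for the part of $v$ before $B_j$. The vertices of $D$ are the lists with at most $d$ minimal entries, and
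\begin{center}
the in-neighbors of $v$ are those vertices $v_j$ for which $B_j$ is minimal in $v$.
\end{center}

Thus, all indegrees are at most $d$. The length of a list lies in $\{0,\dots,2^k\}$ and increases along every arc, so $D$ is acyclic and satisfies (iii). If $v_i$ and $v_j$ are in-neighbors of $v$ with $i<j$, then $B_i$ is minimal in $v$ and hence in $v_j$. So $v_iv_j$ is an arc, which gives (ii).

For (iv), let $C$ be a $k$-cut cover. Start with the empty list, and append to the current list its own characteristic set as long as the result is a vertex. We end at a vertex $v=(B_1,\dots,B_m)$ such that every $v_j$ is a vertex with $C(v_j)=B_j$. So the characteristic sets of the in-neighbors of $v$ are exactly the minimal entries of $v$.

Every entry of $v$ contains a minimal entry, while $C(v)$ contains none by \eqref{cover}. Hence $C(v)$ is not an entry, and $(B_1,\dots,B_m,C(v))$ is a list. As it is not a vertex, it has at least $d+1$ minimal entries. The only candidates are $C(v)$ and the at most $d$ minimal entries of $v$. So $v$ has indegree $d$, and all $d+1$ candidates are minimal, hence pairwise incomparable.

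Finally, if $d\leq 2^k$, adding a disjoint transitive tournament of order $d+1$ gives equality in (i) and preserves the other properties. \hfill $\Box$

\section{Cut covers of digraphs with a prescribed homomorphism} \label{homomorphism}

The diagonal argument also works if the tournament in (iii) is replaced by any other acyclic digraph without a $k$-cut cover, provided that we give up property (ii).

\textbf{Theorem 2.1\ -\ \boldmath Reducing the indegrees to $M(k)$}\\
Let $H$ be an acyclic digraph without a $k$-cut cover. Then some digraph $D$ of maximum indegree at most $M(k)$ has a homomorphism to $H$ and no $k$-cut cover.

\textbf{Proof. \ } Number the vertices of $H$ by $1,\dots,n$ such that $i<j$ for every arc $ij$. The vertices of $D$ are all sequences $v=(B_1,\dots,B_{j-1})$ of subsets of $\{1,\dots,k\}$, where $1\leq j\leq n$ and repetitions are allowed. For each minimal member $B$ of the family $\{B_i : ij \text{ is an arc of } H\}$, choose one arc $ij$ of $H$ with $B_i=B$, and add an arc from $(B_1,\dots,B_{i-1})$ to $v$. Then $v\mapsto j$ is a homomorphism to $H$, and all indegrees are at most $M(k)$ by Sperner's theorem.

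Suppose that $C$ is a $k$-cut cover of $D$, and define $B_j=C\big((B_1,\dots,B_{j-1})\big)$ for $j=1,\dots,n$. By \eqref{cover}, $B_j$ contains no minimal member of $\{B_i : ij \text{ is an arc of } H\}$, and hence no member at all. So $j\mapsto B_j$ is a $k$-cut cover of $H$, a contradiction. \hfill $\Box$\\

For example, let $H$ be an acyclic orientation of a triangle-free graph of chromatic number greater than $2^k$, which exists by \cite{Mycielski}. It has no $k$-cut cover, since the characteristic sets would form a proper coloring. The homomorphism to $H$ then makes $D$ acyclic and triangle-free. So the bound of \cite{Maxcuts} is sharp for triangle-free digraphs as well.

Like Krone's digraph, ours have very large outdegrees. They do not answer his question \cite{Krone} whether, for every $k$, there is an acyclic digraph without a $k$-cut cover in which the outdegrees are also at most $M(k)$.

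\end{document}
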